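\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Identifiability in Blind Deconvolution with Arbitrary Bases or Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
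Blind deconvolution (BD) asks for a signal and a filter whose circular convolution is a given vector in $\C^n$. Under subspace or sparsity constraints, sharp sample complexities are known for generic bases or frames, but they do not say whether any particular basis works. We remove the genericity assumption on the bases. For every pair of bases, we give a necessary and sufficient condition, checked by linear algebra, for almost all signals and filters to be identifiable up to scaling. We also show that a finite ambiguity can always be traced to one of two mechanisms. For bases of dimensions $m_1,m_2\geq2$ with full spark in the Fourier domain, identifiability holds if and only if the lifted measurement matrix has rank at least $m_1+m_2$ and neither subspace is a filtered copy of the other. For such bases, $n\geq m_1+m_2$ is necessary, and it is sufficient outside three explicit families. We give the corresponding results for sparsity and mixed constraints. In particular, for prime $n$, generic vectors with supports $J$ and $L$ are determined by their convolution and their sparsity levels, up to scaling, shifts and exchange, whenever $|J+L|\geq|J|+|L|$.
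\end{abstract}

\section{Introduction}
Blind deconvolution (BD) is the problem of splitting a measured convolution into two unknown factors, a signal and a filter. Image deblurring and channel estimation are standard examples. The measurement alone never determines the factors, so each factor is assumed to lie in a known subspace or to be sparse over a known dictionary. The basic question is which subspaces or dictionaries make the solution unique up to scaling.

Ahmed, Recht and Romberg \cite{ARR} proved recovery guarantees when one subspace is random, while Choudhary and Mitra \cite{CM} gave negative results for sparsity over the natural basis. Li, Lee and Bresler \cite{LLB1} gave algebraic sample complexities. For subspaces of $\C^n$ of dimensions $m_1$ and $m_2$, they showed that $n\geq m_1m_2$ suffices for almost all pairs of bases. They also showed that $n\geq m_1+m_2-1$ suffices when one basis consists of sub-bands that partition the frequencies and the other is generic. They asked for optimal bounds without the sub-band structure, and for results on specific bases.

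The first question has been answered. For almost all bases, a fixed signal and filter are identifiable when $n>m_1+m_2$ \cite{LLB2}. Kech and Krahmer \cite{KK} refined this, and proved that $n\geq2(m_1+m_2)-4$ is the exact threshold for identifiability of all signals and filters at once. These theorems exclude an unspecified null set of bases, and a structured basis may well lie in it.

Less is known about the second question. In the Fourier domain, convolution becomes the entrywise (Hadamard) product of two linear spaces. For any given spaces, Bernstein \cite{Ber} computed the dimension of this product, which decides whether the number of solutions is finite. Clarke et al.\ \cite{Cla} posed the problem of counting the solutions, and solved it when $n=m_1+m_2-1$. Both answers depend only on the matroids of the two spaces. Once there are more samples than unknowns, uniqueness is no longer determined by the matroids, and to our knowledge no criterion was known.

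In this paper, we characterize the identifiability of generic signals and filters for \emph{every} pair of bases. Theorem \ref{thm:test} is an exact test that uses only linear algebra at one generic point, and Theorem \ref{thm:sparse} extends it to unknown supports. Theorem \ref{thm:class} describes all failures. If the number of solutions is finite and greater than one, then on some part of the problem either the measurements fill a linear space, or the signal and the filter can be exchanged. For full spark bases the criterion becomes explicit (Theorem \ref{thm:full}). The condition $\rank G_{DE}=m_1m_2$ on the lifted matrix, which underlies \cite{LLB1}, is replaced by $\rank G_{DE}\geq m_1+m_2$ together with the absence of an exchange.

Several ideas come from other fields. We use stresses and their kernels as in the theory of global rigidity \cite{Con,GHT}; for the geometry of the kernel of a single generic stress, see \cite{Gar}. Theorem \ref{thm:class} is analogous to the characterization of globally rigid graphs in the plane by Jackson and Jord\'an \cite{JJ}, although the proof is different. Two steps of the proof adapt the version of Vosper's theorem for codes due to Mirandola and Z\'emor \cite{MZ}. Our comparison of multiaffine determinants is inspired by work on principal minors by Loewy \cite{Loe} and by Al Ahmadieh and Vinzant \cite{AV}.

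Section \ref{sec:problem} sets up the problem. Section \ref{sec:arb} treats arbitrary bases or frames, and Section \ref{sec:full} treats those with full spark. Section \ref{sec:concl} lists what remains open. The lemmas are proved in the appendices.

\section{Problem Statement}\label{sec:problem}
\subsection{Notations}
We write $F$ for the normalized discrete Fourier transform (DFT) matrix, $\circledast$ for circular convolution, and $[n]=\{1,\dots,n\}$. Products and quotients of vectors are entrywise. A vector is \emph{non-vanishing} if it has no zero entry. The all-ones vector is $\one$, and $\one_S$ is the indicator of $S$. Orthogonality refers to the bilinear form $\langle a,b\rangle=\sum_ja_jb_j$. For $t\in\C^n$, we put $P_k(t)=\operatorname{span}(\one,t,\dots,t^{k-1})$.

Let $U,V\subset\C^n$ be subspaces. Then $UV$ is the span of all products $uv$. For $S\subset[n]$, the space $U|_S\subset\C^S$ is the restriction of $U$ to $S$, and $U^S$ consists of the vectors of $U$ that vanish on $S$. For a partition $\cP$ of $[n]$, the space $U_\cP$ consists of the vectors of $U$ that are constant on each block. We regard them as vectors indexed by the blocks.

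A set $S$ is \emph{independent} for $U$ if $U|_S=\C^S$, and a \emph{circuit} is a minimal dependent set. We say that $U$ has \emph{full spark} if every set of $\dim U$ indices is independent. It is \emph{separating} if $n\geq2$ and every set of two indices is independent. The \emph{components} of $U$ are the minimal nonempty sets $S$ with $\one_SU\subset U$. They partition $[n]$, and $U$ is \emph{connected} if there is only one.

All conditions in this paper define constructible sets. Hence, on an irreducible variety, either a condition or its negation holds on a dense Zariski open set. We then say that it holds \emph{generically}. In a vector space, this is the same as holding almost everywhere.

\subsection{Blind Deconvolution}
Let $D\in\C^{n\times m_1}$ and $E\in\C^{n\times m_2}$. Given $z=(Dx_0)\circledast(Ey_0)$, we consider
\[
\text{(BD)}\qquad\text{find }(x,y)\quad\text{such that}\quad(Dx)\circledast(Ey)=z,
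\]
in the three scenarios of \cite{LLB1}.
\begin{enumerate}
\item \emph{(Subspace Constraints)} Both matrices have full column rank, and $x,y$ are arbitrary.
\item \emph{(Sparsity Constraints)} We require $\|x\|_0\leq s_1$ and $\|y\|_0\leq s_2$. Any $2s_1$ or fewer columns of $D$ are linearly independent, and so are any $2s_2$ or fewer columns of $E$.
\item \emph{(Mixed Constraints)} This is the previous scenario with $s_2=m_2$.
\end{enumerate}

Under subspace constraints, let $U$ and $V$ be the ranges of $FD$ and $FE$. Then (BD) is the recovery of $(u,v)\in U\times V$ from the product $uv$. The lifted matrix $G_{DE}\in\C^{n\times m_1m_2}$, whose columns are the convolutions of a column of $D$ with a column of $E$, has rank $\dim UV$.

A frequency at which $U$ or $V$ vanishes identically carries no information. If deleting all such frequencies lowers $\dim U$ or $\dim V$, uniqueness fails. Otherwise the deletion does not change the problem. It therefore suffices to study \emph{pairs}, by which we mean subspaces $(U,V)$ that each contain a non-vanishing vector.

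\subsection{Identifiability up to Scaling}
\begin{definition}
A point $(x_0,y_0)$ is \emph{identifiable up to scaling} if every solution of (BD) has the form $(\sigma x_0,\sigma^{-1}y_0)$. We call $(U,V)$ \emph{identifiable} if, under subspace constraints, a generic point is identifiable up to scaling.
\end{definition}

Let $X$ be the Zariski closure of $\{uv:u\in U,\ v\in V\}$. It is an irreducible cone that spans $UV$. For generic $(u,v)$, the point $uv$ is a smooth point of $X$ with tangent space $uV+vU$. A pair is identifiable if and only if the induced map $\PP(U)\times\PP(V)\dashrightarrow\PP(X)$ is birational.

At a non-vanishing point $(u,v)$, we put
\[
A=U/u,\qquad B=V/v,\qquad W=A+B .
\]
The solutions are the points $(tu,v/t)$ with $t\in A$ non-vanishing and $1/t\in B$. We call such a vector $t$ a \emph{multiplier}. Thus $(u,v)$ is identifiable exactly when all its multipliers are constant. Unless stated otherwise, $A$, $B$ and $W$ are taken at a generic point.

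\begin{remark}\label{rem:gen}
Let $\cO\subset U\times V$ be Zariski open. If a product of subspaces $U_1\times V_1\subset U\times V$ meets $\cO$, then its generic points lie in $\cO$. Hence, if $(U,V)$ is identifiable, so is every such $(U_1,V_1)$ through a generic point. We apply this mainly to $uA_\cP\times vB_\cP$. Replacing $(u,v)$ by a non-vanishing point $(ua,vb)$ of this product replaces $(A_\cP,B_\cP)$ by $(A_\cP/a,B_\cP/b)$. So a property that $(A_\cP,B_\cP)$ has at $(\one,\one)$, for generic $(u,v)$, also holds at the generic points of $A_\cP\times B_\cP$.
\end{remark}

\section{Blind Deconvolution with Arbitrary Bases or Frames}\label{sec:arb}
We first name the ways in which identifiability can fail.

\begin{definition}
We call $(U,V)$ \emph{regular} if $\dim X=m_1+m_2-1$. A regular $(U,V)$ is \emph{critical} if $\dim UV=m_1+m_2-1$, and \emph{symmetric} if $V=cU$ for a non-vanishing vector $c$. A pair is \emph{elementary} if it is critical or symmetric and both of its spaces are separating. A set $S\subset[n]$ is \emph{rigid} if $(U|_S,V|_S)$ is regular.
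\end{definition}

A pair is regular if and only if $A\cap B=\C\one$. In that case a generic measurement has finitely many solutions up to scaling, and otherwise it has infinitely many. A regular pair is critical if and only if $X$ is a linear space, or equivalently $AB=A+B$. Multiplication of polynomials of bounded degrees is an example. In a symmetric pair, the filter space is a filtered copy of the signal space.

The next four lemmas are proved in Appendix \ref{app:basic}. The first also follows from \cite{Ber}.

\begin{lemma}\label{lem:conn}
Every component and every circuit of $W$ is rigid.
\end{lemma}

\begin{lemma}\label{lem:restr}
Let $(U,V)$ be an identifiable pair and let $S$ be rigid. If the pair is critical, or if $\one_SW\subset W$, then $(U|_S,V|_S)$ is identifiable.
\end{lemma}

\begin{lemma}\label{lem:elem}
An elementary pair is not identifiable.
\end{lemma}

Now let $(U,V)$ be regular. A \emph{stress} at $(u,v)$ is a vector $\omega\perp uV+vU$. Let $\cI$ be the set of triples $(u,v,\omega)$ such that $\dim(uV+vU)=m_1+m_2-1$ and $\omega$ is a stress at $(u,v)$. It is a vector bundle over an open subset of $U\times V$, so it is irreducible, of dimension $n+1$. Let $\cS$ be the closure of its projection to the $\omega$-space. Every $\omega\in\C^n$ defines a bilinear form $\Omega(a,b)=\langle\omega,ab\rangle$ on $U\times V$, with matrix $(FD)^T\operatorname{diag}(\omega)FE$. Its two kernels are
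\[
K_1=\{a\in U:\omega a\perp V\},\qquad K_2=\{b\in V:\omega b\perp U\}.
\]
For generic $\omega\in\cS$, we put
\[
k_i=\dim K_i,\qquad K=K_1K_2,\qquad\kappa=k_1+k_2-1,\qquad\rho=\rank\Omega=m_1-k_1=m_2-k_2 .
\]

\begin{lemma}\label{lem:stress}
Let $(U,V)$ be regular, not necessarily a pair, and let $(u,v,\omega)\in\cI$ be generic.
\begin{enumerate}
\item Every solution for the measurement $uv$ lies in $K_1\times K_2$. The same holds if $(u,v)$ is replaced by a generic point of $K_1\times K_2$.
\item We have $K=uK_2+vK_1$, $\dim K=\kappa$ and $T_\omega\cS=K^\perp$. In particular, $(K_1,K_2)$ is critical.
\end{enumerate}
\end{lemma}

The classification rests on two further lemmas, which are proved in Appendix \ref{app:core}.

\begin{lemma}\label{lem:mds}
Let $(K_1,K_2)$ be a critical pair of separating spaces such that $K=K_1K_2$ contains no standard basis vector. Suppose that, at a generic point, every nonconstant multiplier has distinct entries. Then $K$ has full spark.
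\end{lemma}

\begin{lemma}\label{lem:core}
Let $(U,V)$ be a regular pair such that $W$ contains no standard basis vector. Suppose that $k_1,k_2\geq2$ and that $K$ has full spark for generic $\omega\in\cS$. Then either $(U,V)$ is critical, or it is symmetric and a generic measurement has exactly two solutions up to scaling.
\end{lemma}

We can now state and prove the main results.

\begin{theorem}[Subspace Constraints: Test]\label{thm:test}
Let $(U,V)$ be a regular pair and let $(u,v,\omega)\in\cI$ be generic. Put $A^\circ=K_1/u$ and $B^\circ=K_2/v$. Start from the partition $\cP$ of $[n]$ into singletons. As long as possible, merge two blocks on which all vectors of $A^\circ_\cP$ take equal values, or on which all vectors of $B^\circ_\cP$ do. Then $(U,V)$ is identifiable if and only if the process ends with a single block.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:stress}, every multiplier $t$ satisfies $t\in A^\circ$ and $1/t\in B^\circ$. By induction on the number of merges, $t$ is constant on every block. So a single final block implies identifiability.

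For the converse, we claim that $A^\circ_\cP B^\circ_\cP\subset A^\circ_\cP+B^\circ_\cP$ at every stage. This holds initially by Lemma \ref{lem:stress}. Suppose that we merge two blocks on which all of $A^\circ_\cP$ agrees; the other case is symmetric. Take $a$ and $b$ in the two new spaces, and write $ab=\alpha+\beta$ with $\alpha\in A^\circ_\cP$ and $\beta\in B^\circ_\cP$. Both $ab$ and $\alpha$ agree on the two blocks, so $\beta$ does too. This proves the claim.

Since $A^\circ\cap B^\circ=\C\one$, the final pair $(A^\circ_\cP,B^\circ_\cP)$ is critical. If two or more blocks remain, both spaces are separating, because they contain $\one$ and no merge is possible. This pair is then not identifiable, by Lemma \ref{lem:elem}. By Remark \ref{rem:gen}, neither is $(U,V)$.
\end{proof}

The test takes polynomially many arithmetic operations, and regularity is one more rank computation. If the number of solutions is wanted, Lemma \ref{lem:stress} reduces it to the case solved in \cite{Cla}: restrict $K_1$ and $K_2$ to $\kappa$ indices that are independent for $K$.

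\begin{theorem}[Subspace Constraints: Classification]\label{thm:class}
A regular pair $(U,V)$ fails to be identifiable if and only if, at a generic point, there are a partition $\cP$ of $[n]$ and a union $S$ of its blocks such that
\[
\one_S(A_\cP+B_\cP)\subset A_\cP+B_\cP\qquad\text{and}\qquad(A_\cP|_S,\,B_\cP|_S)\text{ is elementary.}
\]
\end{theorem}

\begin{proof}
Call such a $(\cP,S)$ an \emph{obstruction}. If generic points have an obstruction, then a single $(\cP,S)$ works generically. Suppose that $(U,V)$ is nevertheless identifiable. By Remark \ref{rem:gen}, the pair $(A_\cP,B_\cP)$ is identifiable, and the displayed inclusion holds at its generic points. By Lemma \ref{lem:restr}, its restriction to $S$ is identifiable. This contradicts Lemma \ref{lem:elem}.

Conversely, let $(U,V)$ be regular and not identifiable, so that $n\geq2$. We find an obstruction by induction on $n$.

\emph{Case 1: for some partition $\cP$ other than the singletons, a generic point has a nonconstant multiplier that is constant on the blocks.} For generic $(u,v)$, the pair $(A_\cP,B_\cP)$ is regular, and it is not identifiable by Remark \ref{rem:gen}. It has fewer than $n$ indices, so it has an obstruction at its generic points $(a,b)$. This is an obstruction for $(U,V)$ at $(ua,vb)$, with a partition at least as coarse as $\cP$. These points accumulate at $(u,v)$. Hence the constructible set of points with an obstruction is dense.

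In the remaining cases, every nonconstant multiplier at a generic point has distinct entries. Since such a multiplier exists, $U$ and $V$ are separating.

\emph{Case 2: $W=\C^n$.} Then $(U,V)$ is critical, and hence elementary. We take the singletons for $\cP$, and $S=[n]$.

\emph{Case 3: $W\neq\C^n$ and $W$ is not connected.} Then $W$ has a component $T$ with $2\leq|T|<n$, and $T$ is rigid by Lemma \ref{lem:conn}. The pair $(U|_T,V|_T)$ is not identifiable, because a nonconstant multiplier stays nonconstant on $T$. By induction it has an obstruction $(\cQ,S)$. Extend $\cQ$ by singletons to a partition $\cP$ of $[n]$. Then $A_\cP|_T=(A|_T)_\cQ$ and $B_\cP|_T=(B|_T)_\cQ$. Suppose that $\alpha\in A$, $\beta\in B$ and $(\alpha+\beta)|_T\in(A|_T)_\cQ+(B|_T)_\cQ$. Since $A|_T\cap B|_T=\C\one$, both $\alpha|_T$ and $\beta|_T$ are constant on the blocks of $\cQ$. As $W=W|_T\oplus W|_{T^c}$, we obtain
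\[
A_\cP+B_\cP=\bigl((A|_T)_\cQ+(B|_T)_\cQ\bigr)\oplus W|_{T^c}.
\]
Hence $(\cP,S)$ is an obstruction for $(U,V)$.

\emph{Case 4: $W$ is connected.} Then $W$ contains no standard basis vector, and neither does $K\subset uvW$. By Lemma \ref{lem:stress} and Remark \ref{rem:gen}, at a generic point of $K_1\times K_2$ the pairs $(K_1,K_2)$ and $(U,V)$ have the same multipliers. A nonconstant one exists, and all nonconstant ones have distinct entries. Thus $K_1$ and $K_2$ are separating, and $k_1,k_2\geq2$. By Lemma \ref{lem:mds}, $K$ has full spark. By Lemma \ref{lem:core}, $(U,V)$ is critical or symmetric, and hence elementary.
\end{proof}

We turn to unknown supports. Fix sets $J$ and $L$ of $s_1$ and $s_2$ column indices, and let $U$ and $V$ be spanned by those columns of $FD$ and $FE$. Other supports $(J',L')$ of the same sizes give spaces $(U',V')$. For $\omega\in\C^n$, let $K_1',K_2'$ be the kernels of the form $\langle\omega,ab\rangle$ on $U'\times V'$. No frequencies are deleted when these spaces are formed.

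\begin{theorem}[Sparsity or Mixed Constraints]\label{thm:sparse}
A generic $(x_0,y_0)$ with supports $(J,L)$ is identifiable up to scaling if and only if $(U,V)$ is identifiable and no $(J',L')\neq(J,L)$ satisfies
\begin{equation}\label{eq:comp}
u'K_2'+v'K_1'=K\qquad\text{for generic }\omega\in\cS\text{ and generic }(u',v')\in K_1'\times K_2'.
\end{equation}
\end{theorem}

\begin{proof}
Identifiability of $(U,V)$ is clearly necessary, so assume it. Then $(U,V)$ is regular. For $(J',L')\neq(J,L)$, a generic $(u,v)$ is not in $U'\times V'$, so no solution in $U'\times V'$ is a scaling of it. Let $X'$ be the variety of $(U',V')$. Since $\dim X'\leq s_1+s_2-1=\dim X$, such a solution exists for generic $(u,v)$ if and only if $X=X'$.

The variety $\cS$ is the closure of the union of the normal spaces to $X$ at its smooth points, so it depends only on $X$. If $X=X'$, then $(U',V')$ is regular with the same $\cS$. By Lemma \ref{lem:stress}, both sides of \eqref{eq:comp} equal $(T_\omega\cS)^\perp$. Conversely, \eqref{eq:comp} implies that the products $u'v'$ are dense in $K$, so $K\subset X'$. As $uv\in K$ for generic $(u,v,\omega)\in\cI$, we get $X\subset X'$, and hence $X=X'$.
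\end{proof}

When one basis is generic, there is a simpler answer that holds for an individual signal and filter. It shows that the sub-band structure of \cite{LLB1} saves exactly one sample, and that no other structure does.

\begin{proposition}\label{pro:one}
Under subspace constraints, fix any $E$, any $x_0\neq0$, and any $y_0$ such that $v=FEy_0$ is non-vanishing. Then $(x_0,y_0)$ is identifiable up to scaling for almost all $D$ if and only if $n\geq m_1+m_2$, or $n=m_1+m_2-1$ and $V$ has a basis with pairwise disjoint supports.
\end{proposition}

\begin{proof}
For generic $D$, the space $A/\C\one$ is a generic subspace of dimension $m_1-1$ in $\C^n/\C\one$. Let $B^{-1}$ be the set of inverses of the non-vanishing vectors of $B=V/v$. Its image in $\C^n/\C\one$ is an irreducible cone, of dimension $d\in\{m_2-1,m_2\}$. A nonconstant multiplier exists if and only if $A/\C\one$ contains a nonzero point of this cone. So identifiability is equivalent to $n\geq m_1+d$.

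If $d=m_2-1$, then for generic $b\in B$ and all small $\lambda$ we have $1/b+\lambda\one\in B^{-1}$, that is, $b/(\one+\lambda b)\in B$. Differentiating at $\lambda=0$ gives $b^2\in B$. Hence $B$ is a subalgebra of $\C^n$, so it is spanned by the indicators of the blocks of a partition. This says that $V$ has a basis with disjoint supports. Conversely, in that case $B^{-1}$ is dense in $B$, and $d=m_2-1$.
\end{proof}

\section{Blind Deconvolution with Full Spark Bases or Frames}\label{sec:full}
We now assume that $U$ and $V$ have full spark, which means that all maximal minors of $FD$ and $FE$ are nonzero. In this case the criterion involves no generic point, and we can count the solutions.

\begin{theorem}[Subspace Constraints]\label{thm:full}
Let $U$ and $V$ have full spark, let $m_1,m_2\geq2$, and put $r=\rank G_{DE}$. For generic $(x_0,y_0)$, the number of solutions of (BD) up to scaling is
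\[
\begin{cases}
\infty&\text{if }r<m_1+m_2-1,\\[2pt]
\binom{m_1+m_2-2}{m_1-1}&\text{if }r=m_1+m_2-1,\\[2pt]
2&\text{if }r\geq m_1+m_2\text{ and }V=cU\text{ for a non-vanishing }c,\\[2pt]
1&\text{otherwise.}
\end{cases}
\]
In particular, identifiability requires $n\geq m_1+m_2$. If $n\geq m_1+m_2$, it fails exactly in the following cases, where $c$, $f_1$ and $f_2$ are non-vanishing:
\begin{enumerate}
\item $V=cU$;
\item $U=f_1P_{m_1}(t)$ and $V=f_2P_{m_2}(t)$ for one vector $t$ with distinct entries;
\item $n=m_1+m_2$ and $V=cU^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $r<m_1+m_2-1$, the pair is not regular. Otherwise $n\geq m_1+m_2-1$. Nonzero vectors of $U$ and $V$ have at most $m_1-1$ and $m_2-1$ zeros, so their product is nonzero. Hence $\PP(U)\times\PP(V)\to\PP(UV)$ is a linear projection of the Segre variety without base points, and so it is a finite morphism. If $r=m_1+m_2-1$, it is onto, and its degree is the degree $\binom{m_1+m_2-2}{m_1-1}$ of the Segre variety.

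Let $n\geq m_1+m_2$. By Lemma \ref{lem:conn}, a circuit $C$ of $W$ satisfies $|C|=\min(|C|,m_1)+\min(|C|,m_2)$, so $|C|=m_1+m_2$. Thus $W$ has full spark and dimension $m_1+m_2-1<n$. In particular, the pair is regular and $W$ contains no standard basis vector.

Suppose that $r\geq m_1+m_2$, so that the pair is not critical. If $V=cU$, then $(v/c,cu)$ is a second solution. It remains to show that a pair that is not identifiable is symmetric with two solutions. For such a pair, $k_1,k_2\geq2$ by Lemma \ref{lem:stress}. By Lemma \ref{lem:core}, it suffices to prove that $K$ has full spark.

Let $I$ be independent for $K$ with $|I|=\kappa-1$, and split it into sets $I_1,I_2$ of sizes $k_1-1,k_2-1$. Consider the determinant $\Delta=\Delta_{I_1,I_2}$ of Lemma \ref{lem:det}. By the Cauchy--Binet formula and the full spark of $U$ and $V$, every squarefree monomial of degree $\rho+1$ in the variables $\omega_j$, $j\notin I$, occurs in $\Delta$. There are $n-\kappa+1\geq2\rho+2$ such variables.

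This polynomial is irreducible. Indeed, two nonconstant factors would be homogeneous in disjoint sets of variables, so all monomials would have the same number of variables from the first set. Exchanging a variable of the first set for one of the second contradicts this. Therefore $\Delta$ is a constant multiple of the polynomial $h_I$ of Lemma \ref{lem:det}. Each partial derivative of $\Delta$ is nonzero and of lower degree, so it does not vanish identically on $\{h_I=0\}$. By Lemma \ref{lem:det}, $K$ contains a vector whose zero set is exactly $I$. Hence $I\cup\{j\}$ is independent for every $j\notin I$. So any exchange of one index in an independent set of size $\kappa$ preserves independence, and $K$ has full spark.

Finally, we describe the case $r=m_1+m_2-1\leq n-1$, as in \cite{MZ}. Here $UV=uvW$ has full spark. If $r=n-1$, its normal vector is non-vanishing, which gives case 3. If $r\leq n-2$, Lemma \ref{lem:vosper} gives case 2. Conversely, cases 2 and 3 force $r\leq m_1+m_2-1$.
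\end{proof}

For unknown supports, the only additional ambiguities are filters that map one constraint subspace onto another. We use the notation introduced before Theorem \ref{thm:sparse}. In the next theorem, solutions are understood as points $(u',v')$ in the Fourier domain, and the independence of $2s_i$ columns is not needed.

\begin{theorem}[Sparsity or Mixed Constraints]\label{thm:fullsparse}
Let $s_1,s_2\geq2$. Suppose that any $s_1$ columns of $FD$ span a full spark space of dimension $s_1$, and that any $s_2$ columns of $FE$ span a full spark space of dimension $s_2$. Suppose that $\dim UV\geq s_1+s_2$. For generic $(u,v)\in U\times V$, the solutions in $U'\times V'$ are exactly the points
\[
(cu,\,v/c)\ \text{ with }U'=cU,\ V'=V/c,\qquad\text{and}\qquad(cv,\,u/c)\ \text{ with }U'=cV,\ V'=U/c,
\]
where $c$ is non-vanishing.
\end{theorem}

\begin{proof}
These points are solutions. Conversely, suppose that a generic $(u,v)$ has a solution $(u',v')\in U'\times V'$. Then $X=X'$, as in the proof of Theorem \ref{thm:sparse}, and so $U'V'=UV$. Let $N$ be the normalization of $\PP(X)$. Put $Y=\PP(U)\times\PP(V)$ and $Y'=\PP(U')\times\PP(V')$. Both map to $N$ by finite morphisms.

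By Theorem \ref{thm:full}, the map $Y\to N$ is either an isomorphism or the quotient by the exchange involution of a symmetric pair. In the second case $s_1=s_2\geq3$, since $s_1=s_2=2$ would give $\dim UV\leq3$. The fixed locus then has codimension $s_1-1\geq2$. The same holds for $Y'$. Hence both maps are unramified coverings over an open set $N^\circ$ whose complement has codimension at least two. The preimages of $N^\circ$ are simply connected, because $Y$ and $Y'$ are smooth and simply connected. So both are universal coverings of $N^\circ$.

The generic point $[uv]$ has one preimage in $N$, and it lies in $N^\circ$. Thus there is an isomorphism of coverings that sends $([u],[v])$ to $([u'],[v'])$. It is algebraic, since its graph is a component of the fiber product. It extends to an isomorphism $Y\to Y'$, since both varieties are the normalization of $N$ in the same function field.

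An isomorphism between products of two projective spaces is given by two linear maps $L_1,L_2$, possibly after exchanging the factors. Suppose that there is no exchange; the other case is the same. Then $(L_1a)(L_2b)$ is proportional to $ab$ for all nonzero $a\in U$ and $b\in V$. The ratio is a regular function on $Y$, so it is constant, and we may take it to be $1$. Comparing the linear factors of each entry gives $L_1a=ca$ and $L_2b=b/c$ for a non-vanishing $c$. After rescaling $c$, we have $(u',v')=(cu,v/c)$.
\end{proof}

The theorem applies to sparsity over the natural basis when $n$ is prime. We index the entries by $\Z_n$.

\begin{corollary}\label{cor:prime}
Let $n$ be prime, and let $J,L\subset\Z_n$ have sizes $s_1,s_2\geq2$. Let $x_0$ and $y_0$ be generic vectors supported on $J$ and $L$. If
\[
|J+L|\geq s_1+s_2,
\]
then every $(x,y)$ with $\|x\|_0\leq s_1$, $\|y\|_0\leq s_2$ and $x\circledast y=x_0\circledast y_0$ is obtained from $(x_0,y_0)$ by scaling, by opposite circular shifts and, if $s_1=s_2$, possibly by exchange. The condition is also necessary unless $s_1=s_2=2$.
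\end{corollary}

\begin{proof}
By Chebotarev's theorem, all minors of $F$ are nonzero (see \cite{Tao}). So the full spark hypothesis holds, and $\dim UV=|J+L|$. Suppose that $U'=cU$, and let $c=Fh$. Then $\supp h+J\subset J'$, so $p+J=J'$ for every $p\in\supp h$. A nonempty proper subset of $\Z_n$ is not invariant under a nonzero shift. Hence $\supp h$ is a single point. The case $U'=cV$ is the same, and Theorem \ref{thm:fullsparse} gives sufficiency.

If $|J+L|<s_1+s_2-1$, there are infinitely many solutions up to scaling. If $|J+L|=s_1+s_2-1$ and $(s_1,s_2)\neq(2,2)$, Theorem \ref{thm:full} gives at least three solutions with supports $J$ and $L$. Shifts and exchange account for at most two of them.
\end{proof}

The condition is mild. For $n\geq s_1+s_2$, the Cauchy--Davenport inequality and Vosper's theorem \cite{Vos} show that it fails in only two cases. Either $J$ and $L$ are arithmetic progressions with the same difference, or $L$ is a translate of the complement of $-J$.

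The corollary also applies to phase retrieval. Take $L=-J$, and let $y_0$ be the conjugate reflection of $x_0$. Such points form a real form of $\C^J\times\C^{-J}$, so almost all of them avoid any given proper algebraic subset. Hence, if $|J-J|\geq2|J|\geq4$, almost every complex vector supported on $J$ is determined among $|J|$-sparse vectors by its periodic autocorrelation, up to phase, shift and conjugate reflection. This is the complex, prime-length case of a conjecture of Bendory and Edidin \cite{BE}. The real case, which is their main concern, does not follow.

\section{Conclusions}\label{sec:concl}
We gave necessary and sufficient conditions for the identifiability of generic signals and filters in BD, under subspace, sparsity or mixed constraints, with no genericity assumption on the bases or frames. Under subspace constraints, every finite ambiguity comes from a critical or a symmetric part of the problem. For full spark bases, the sample complexity is exactly $m_1+m_2$, outside three explicit families.

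Our results have limits. Apart from Proposition \ref{pro:one}, they exclude a null set of signals and filters. Some exclusion is unavoidable when $n<2(m_1+m_2)-4$ \cite{KK}, and we do not characterize the bases for which all signals and filters are identifiable. The sufficient conditions also hold for almost all real coefficient vectors, but the necessary conditions are proved only over $\C$. The test in Theorem \ref{thm:sparse} runs through all competing supports. Stability under noise for a given pair of bases remains open.

\appendix
\section{Proofs of Lemmas \ref{lem:conn}--\ref{lem:stress}}\label{app:basic}
We write $\mu(u,v)=uv$, $r_1(S)=\dim U|_S$ and $r_2(S)=\dim V|_S$. We always have $\dim W|_S\leq r_1(S)+r_2(S)-1$, with equality exactly when $S$ is rigid. We also use the following fact. If $(u,v)$ is generic and $u'v'=uv$, then the image of $d\mu$ at $(u',v')$ is tangent to $X$ at $uv$, so
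\begin{equation}\label{eq:tan}
u'V+v'U\subset uV+vU .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:conn}]
Let $t\in A\cap B$. Then $(tu,-tv)$ lies in the kernel of $d\mu$. Since $(u,v)$ is generic, it is tangent to a curve in the fiber of $\mu$. Differentiating $u'V\subset uV+vU$ and $v'U\subset uV+vU$ along this curve gives $tB\subset W$ and $tA\subset W$. So $W$ is invariant under $t$, and hence under the indicators of the level sets of $t$. If $W$ is connected, $t$ is therefore constant and the pair is regular.

Apply this to $(U|_S,V|_S)$. The space $W|_S$ is connected if $S$ is a component. It is also connected if $S$ is a circuit, since it is then a hyperplane with a non-vanishing normal vector.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:restr}]
Let $X_S$ be the variety of $(U|_S,V|_S)$. In both cases, the restriction map $X\to X_S$ is the projection of a product $X_S\times Z$ with $Z$ irreducible. If the pair is critical, this holds because $X$ is a linear space. If $\one_SW\subset W$, then $\dim X=\dim X_S+\dim X_{S^c}$, so $X=X_S\times X_{S^c}$.

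By identifiability, the point $([u|_S],[v|_S])$ is a rational function of $uv\in X$. Since $S$ is rigid, this function takes finitely many values on a generic fiber of $X\to X_S$. The fiber is irreducible, so the function is constant on it. Hence it is a rational function of $(uv)|_S$, and the restricted pair is identifiable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elem}]
For a symmetric pair, $(v/c,cu)$ is a solution. Generically it is not a scaling of $(u,v)$, because $m_1\geq2$.

Let the pair be critical. Its restriction to a rigid set of size at least two is again critical and separating. By Lemma \ref{lem:restr}, we may pass to a minimal such set. So we assume that no proper subset of size at least two is rigid.

Suppose that $W$ has a circuit $C$, and let $i\in C$. By Lemma \ref{lem:conn}, $|C|=r_1(C)+r_2(C)\geq4$. Then $\dim W|_{C\setminus\{i\}}=r_1(C)+r_2(C)-1$, so $C\setminus\{i\}$ is rigid, a contradiction. Hence $W=\C^n$, and
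\begin{equation}\label{eq:slack}
|T|\leq r_1(T)+r_2(T)-2\qquad\text{whenever }2\leq|T|<n .
\end{equation}

Fix an index $i$. Since $U$ is separating, the restrictions of $U^{\{i\}}$ and $V$ to $[n]\setminus\{i\}$ form a pair. By Lemma \ref{lem:conn}, a circuit $T$ of the space $W$ of this pair would satisfy $|T|\geq2$ and
\[
|T|=r_1(T\cup\{i\})-1+r_2(T),
\]
contrary to \eqref{eq:slack}. So $\mu$ maps $U^{\{i\}}\times V$ dominantly to the hyperplane $\{z_i=0\}$. At a generic point of $U^{\{i\}}\times V$ we have $v_i\neq0$, so the differential of $\mu$ on $U\times V$ is onto $\C^n$. The same holds for $U\times V^{\{i\}}$.

A generic point of the hyperplane therefore has preimages $(u,v)$ and $(u',v')$, with $u_i=0\neq u_i'$, at which $\mu$ is a submersion. All nearby measurements then have two solutions that are not scalings of each other. So the pair is not identifiable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stress}]
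By \eqref{eq:tan}, a stress at $(u,v)$ is orthogonal to $u'V+v'U$ for every solution $(u',v')$. This says that $u'\in K_1$ and $v'\in K_2$. The vector $\omega$ is a stress at every point of $K_1\times K_2$, so the argument also applies to its generic points, by Remark \ref{rem:gen}.

The fiber of $\cI\to\cS$ over a generic $\omega$ is a nonempty open subset of $K_1\times K_2$. Hence $\dim\cS=n+1-k_1-k_2=n-\kappa$. Take a curve $\omega(s)$ in $\cS$ through $\omega$, and let $a\in K_1$ and $b\in K_2$. The rank of $\Omega$ is constant along the curve, so $a$ extends to a curve $a(s)$ of left kernel vectors. Differentiating $\langle\omega(s),a(s)b\rangle=0$ and using $b\in K_2$ gives $\langle\dot\omega,ab\rangle=0$. Thus
\[
uK_2+vK_1\subset K\subset(T_\omega\cS)^\perp .
\]
The kernel of $d\mu$ at $(u,v)$ is spanned by $(u,-v)$, so the first space has dimension $\kappa$. So does the last, and the three spaces are equal.
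\end{proof}

\section{Proofs of Lemmas \ref{lem:mds} and \ref{lem:core}}\label{app:core}
\begin{proof}[Proof of Lemma \ref{lem:mds}]
In this proof, $A=K_1/u$ and $B=K_2/v$ at a generic point of $K_1\times K_2$. Thus $A+B=K/(uv)$, and rigidity refers to the pair $(K_1,K_2)$.

Suppose that $K$ does not have full spark. Then it has a circuit $C$ with $K^C\neq0$, and $C$ is rigid by Lemma \ref{lem:conn}. Choose $S$ maximal among the rigid sets with $|S|\geq2$ and $K^S\neq0$. Let $\cP$ consist of $S$ and singletons. It has at least two blocks.

If $\alpha\in A$, $\beta\in B$ and $\alpha+\beta$ is constant on $S$, then $\alpha$ and $\beta$ are constant on $S$, by rigidity. It follows that $(A_\cP,B_\cP)$ is critical and that $K^S=uK_2^S+vK_1^S$. By the hypothesis on multipliers and Remark \ref{rem:gen}, $(A_\cP,B_\cP)$ is identifiable. By Lemma \ref{lem:elem}, one of its spaces is not separating, say $A_\cP=\C\one+K_1^S/u$. So all vectors of $A_\cP$ agree on some two blocks.

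We claim that $K_1^S$ vanishes at some index $j\notin S$. This is clear if the two blocks are $S$ and $\{j\}$. If they are $\{j\}$ and $\{l\}$, then $f_j/u_j=f_l/u_l$ for all $f\in K_1^S$ and generic $u$. The ratio $u_j/u_l$ is not constant, since $K_1$ is separating. Hence $f_j=0$, which proves the claim.

A vector of $A$ that is constant on $S$ is therefore constant on $S\cup\{j\}$, so $S\cup\{j\}$ is rigid. By maximality $K^{S\cup\{j\}}=0$, and thus $\dim K^S=1$. One of $K_1^S$ and $K_2^S$ contains a vector $f\neq0$. The product of $f$ with the other space of the pair lies in $K^S$, so it has dimension one. That space is separating, so $f$ has only one nonzero entry. Then $K$ contains a standard basis vector, a contradiction.
\end{proof}

The proof of Lemma \ref{lem:core} needs three auxiliary facts. The first two are versions over $\C$ of results in \cite{MZ}, and we include proofs.

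\begin{lemma}\label{lem:chain}
Let $t$ have distinct entries. Let $U$ have dimension $m\geq1$ and contain no standard basis vector. If $\dim(U+tU)\leq m+1$, then $U=fP_m(t)$ for some vector $f$.
\end{lemma}

\begin{proof}
Put $U_j=\{a:a,ta,\dots,t^ja\in U\}$. By hypothesis, $\dim U_0/U_1\leq1$. Multiplication by $t$ embeds $U_j/U_{j+1}$ in $U_{j-1}/U_j$. A nonzero $t$-invariant space contains a standard basis vector, so $U_{j+1}\neq U_j$ unless $U_j=0$. Hence $\dim U_j=m-j$ for $j\leq m$. Take $0\neq f\in U_{m-1}$. The vectors $f,tf,\dots,t^{m-1}f$ are linearly independent, since otherwise they would span a $t$-invariant subspace of $U$.
\end{proof}

\begin{lemma}\label{lem:vosper}
Let $(K_1,K_2)$ be a pair with dimensions $k_1,k_2\geq2$. Suppose that $K=K_1K_2$ has full spark and dimension $\kappa=k_1+k_2-1\leq n-2$. Then $K_i=f_iP_{k_i}(t)$ for non-vanishing vectors $f_1,f_2$ and one vector $t$ with distinct entries.
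\end{lemma}

\begin{proof}
We first show that $K_1$ has full spark; the same argument applies to $K_2$. If it does not, there is a nonzero $p\in K_1$ whose zero set $H$ satisfies $|H|\geq k_1$ and $\dim K_1|_H=k_1-1$. Since $0\neq pK_2\subset K^H$, we have $\dim K_2|_{H^c}\leq\kappa-|H|$. Choose $T\subset H$ with $|T|=k_1$ and $\dim K_1|_T=k_1-1$. Then
\[
\dim K_2|_{T^c}\leq(\kappa-|H|)+(|H|-k_1)=k_2-1,
\]
so some nonzero $q\in K_2$ is supported in $T$. The space $qK_1\subset K$ is nonzero and has codimension at most one in $\C^{\supp q}$. So it contains a nonzero vector with at most two nonzero entries. But nonzero vectors of $K$ have at least $n-\kappa+1\geq3$ nonzero entries, a contradiction.

Now let $|I|=k_1-2$. On $I^c$, the space $K_1^I$ has the form $pP_2(s)$, where $p$ is non-vanishing and $s$ has distinct entries. Since $K_1^IK_2\subset K^I$ and $\dim K^I=k_2+1$, Lemma \ref{lem:chain} applies to $K_2|_{I^c}$ and $s$. View the rows of a basis matrix of $K_2$ as $n$ points in linearly general position in $\PP^{k_2-1}$. We have shown that any $n-k_1+2\geq k_2+3$ of them lie on a rational normal curve. Such a curve is determined by $k_2+2$ points in general position \cite[Theorem 1.18]{Har}. Changing one point at a time, we see that all $n$ points lie on one curve. That is, $K_2=f_2P_{k_2}(t)$, with $f_2$ non-vanishing and $t$ having distinct entries.

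The spaces $K_1P_j(t)$, $1\leq j\leq k_2$, increase strictly, because the only $t$-invariant space containing a non-vanishing vector is $\C^n$. The last one has dimension $k_1+k_2-1$. Hence $\dim(K_1+tK_1)=k_1+1$, and Lemma \ref{lem:chain} gives $K_1=f_1P_{k_1}(t)$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $(U,V)$ be a regular pair. Let $I$ be a set of $\kappa-1$ indices that is independent for $K$ at generic $\omega\in\cS$.
\begin{enumerate}
\item The projection of $\cS$ to $\C^{I^c}$ is dense in an irreducible hypersurface $\{h_I=0\}$, where $h_I$ is an irreducible polynomial. For generic $\omega\in\cS$, the gradient of $h_I$, extended by zeros on $I$, spans $K^I$.
\item Split $I$ into sets $I_1,I_2$ of sizes $k_1-1,k_2-1$, independent for $U$ and $V$ respectively. Let $\Delta_{I_1,I_2}(\omega)$ be the determinant of $\Omega$ on $U^{I_1}\times V^{I_2}$, in fixed bases. It involves only the variables outside $I$, has degree at most one in each of them, and is divisible by $h_I$.
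\end{enumerate}
\end{lemma}

\begin{proof}
The tangent space $T_\omega\cS=K^\perp$ contains no nonzero vector supported in $I$. So the projection has dimension $n-\kappa=|I^c|-1$. The gradient of $h_I$ is generically nonzero on the hypersurface and is orthogonal to $T_\omega\cS$. It therefore spans the one-dimensional space $K^I$.

The spaces $U^{I_1}$ and $V^{I_2}$ have dimension $\rho+1$, and their product vanishes on $I$. Each variable enters the matrix of $\Omega$ with a coefficient of rank at most one, which gives the degree bound. On $\cS$ the form has rank at most $\rho$. So $\Delta_{I_1,I_2}$ vanishes on $\cS$, and $h_I$ divides it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Since $W\neq\C^n$, we have $\kappa\leq m_1+m_2-1\leq n-1$. If $\kappa=n-1$, then $(K_1,K_2)=(U,V)$, and the pair is critical. So assume that $\kappa\leq n-2$. By Lemma \ref{lem:vosper}, for generic $\omega\in\cS$,
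\begin{equation}\label{eq:rs}
K_1=f_1P_{k_1}(t),\qquad K_2=f_2P_{k_2}(t),
\end{equation}
where $f_1$, $f_2$ and $t$ may depend on $\omega$.

Let $|I_1|<k_1$ and $|I_2|<k_2$. These sets are independent for $K_1$ and $K_2$, so $U^{I_1}+K_1=U$ and $V^{I_2}+K_2=V$. Hence the restriction of $\Omega$ to $U^{I_1}\times V^{I_2}$ has rank $\rho$ and kernels
\begin{equation}\label{eq:ker}
K_1^{I_1}=f_1\pi_{I_1}P_{k_1-|I_1|}(t),\qquad K_2^{I_2}=f_2\pi_{I_2}P_{k_2-|I_2|}(t),
\end{equation}
where $\pi_I=\prod_{i\in I}(t-t_i\one)$.

\emph{Step 1: if $I_1,I_2$ are disjoint, of sizes $k_1-1,k_2-1$, and $I=I_1\cup I_2$, then $\Delta_{I_1,I_2}$ is a nonzero constant multiple of $h_I$.}
At generic $\omega\in\cS$, the kernels \eqref{eq:ker} are lines, spanned by vectors $p$ and $q$. The gradient of the determinant is then a nonzero multiple of $pq\neq0$, so $\Delta_{I_1,I_2}\neq0$. Since $K$ has full spark, the vector spanning $K^I$ has no zero outside $I$. By Lemma \ref{lem:det}, $h_I$ thus involves every variable outside $I$. As $\Delta_{I_1,I_2}$ has degree at most one in each variable, the quotient $\Delta_{I_1,I_2}/h_I$ is constant.

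\emph{Step 2: if $I_1,I_2$ are disjoint, of sizes $k_1-2,k_2-2$, and $T=(I_1\cup I_2)^c$, then}
\begin{equation}\label{eq:sym}
V^{I_2}|_T=c\,U^{I_1}|_T\qquad\text{\emph{for a non-vanishing }}c\in\C^T.
\end{equation}
Put $U'=U^{I_1}$ and $V'=V^{I_2}$, both of dimension $\rho+2$, and let $\Omega'$ be the restriction of $\Omega$ to $U'\times V'$. Note that $|T|=n-\kappa+3\geq5$. A vector of $U'$ or $V'$ that vanishes on $T$ lies in a kernel of $\Omega'$ for every $\omega$. By \eqref{eq:ker}, it is zero. So restriction to $T$ is injective on both spaces. Consider
\[
Z=\{(a,\omega)\in U'\times\C^n:\ a|_T\text{ is non-vanishing and }\omega\perp aV'\}.
\]
It is a vector bundle of rank $n-\rho-2$ over an open subset of $U'$, so it is irreducible of dimension $n$. It contains a point $(a_0,\omega_0)$ with $\omega_0$ generic in $\cS$ and $a_0\in K_1^{I_1}$.

Near $\omega_0$, the form $\Omega'$ has rank at least $\rho$, with equality exactly where a $2\times2$ Schur complement vanishes. The derivative of this Schur complement at $\omega_0$, in a direction $\eta$, is the form defined by $\eta$ on $K_1^{I_1}\times K_2^{I_2}$. By \eqref{eq:ker}, the product of these two spaces has dimension three. So the locus of rank $\rho$ has dimension at most $n-3$ near $\omega_0$. The points of $Z$ above it form a set of dimension at most $n-1$. Consequently, $\Omega'$ has rank $\rho+1$ at a generic point $(a,\omega)$ of $Z$. Its left kernel is spanned by $a$. Let $b\in V'$ span its right kernel.

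Fix bases of $U'$ and $V'$, and let $d_i$ and $e_j$ be the coordinate vectors of the functionals $a\mapsto a_i$ and $b\mapsto b_j$. For distinct $i,j\in T$, the determinant $\Delta_{I_1\cup\{i\},I_2\cup\{j\}}$ is a nonzero constant times $d_i^T\operatorname{cof}(\Omega')\,e_j$, where $\operatorname{cof}$ denotes the cofactor matrix. At rank $\rho+1$, the cofactor matrix is a nonzero multiple of the outer product of the two kernel vectors. By Step 1, the polynomials $\Delta_{I_1\cup\{i\},I_2\cup\{j\}}$ and $\Delta_{I_1\cup\{j\},I_2\cup\{i\}}$ are proportional. Therefore, at generic points of $Z$,
\[
a_ib_j=\gamma_{ij}\,a_jb_i\qquad(i,j\in T),
\]
with fixed nonzero constants $\gamma_{ij}$, where $\gamma_{ii}=1$. Fix $i$ and put $c_j=\gamma_{ij}$. Since $b|_T\neq0$, the vector $b|_T$ is a nonzero multiple of $c\,a|_T$. As $a$ is generic in $U'$, we get $cU'|_T\subset V'|_T$. The dimensions agree, so \eqref{eq:sym} holds.

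If $k_1=k_2=2$, then $T=[n]$, and $(U,V)$ is symmetric. By Lemma \ref{lem:stress} and \eqref{eq:rs}, the solutions correspond to the two ordered factorizations of a generic quadratic polynomial. This proves the lemma in that case. Otherwise, after exchanging $U$ and $V$ if necessary, we may assume that $k_2\geq3$.

\emph{Step 3: the vector $t$ in \eqref{eq:rs} can be chosen independently of $\omega$.}
The vector $c$ in \eqref{eq:sym} does not depend on $\omega$. If we identify $V'$ with $U'$ by means of $c$, then $\Omega'$ becomes the symmetric form $\sum_{j\in T}\omega_jc_ja_ja_j'$. Its two kernels coincide, so $K_2^{I_2}|_T=cK_1^{I_1}|_T$. Since $|T|\geq3$, only constant vectors multiply $P_2(t)|_T$ into itself. By \eqref{eq:ker}, $c$ is thus proportional on $T$ to $f_2\pi_{I_2}/(f_1\pi_{I_1})$.

Take four distinct indices $i,j,l,l'$. Choose disjoint sets $I_1$ and $I_0$ that avoid them, of sizes $k_1-2$ and $k_2-3$. Let $c$ and $c'$ be the vectors in \eqref{eq:sym} for $I_2=I_0\cup\{l\}$ and $I_2=I_0\cup\{l'\}$. Then
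\[
\frac{(t_i-t_l)(t_j-t_{l'})}{(t_i-t_{l'})(t_j-t_l)}=\frac{c_i\,c_j'}{c_i'\,c_j}.
\]
So all cross-ratios of $t$ are independent of $\omega$, and the vectors $t$ for different $\omega$ are related by M\"obius transformations. Such a transformation only multiplies $P_k(t)$ by a non-vanishing vector, which can be absorbed in $f_1$ and $f_2$.

\emph{Step 4: the pair is critical.}
Fix $t$ as in Step 3, and put $U_1=\{a\in U:ta\in U\}$. A generic $u\in U$ lies in $K_1$ for some generic $\omega$, so $u=f_1\varphi(t)$ for a polynomial $\varphi$ of degree at most $k_1-1$. If the degree is smaller than $k_1-1$, then $u\in U_1$. Otherwise $\varphi$ has a root $\lambda$, and $u\in(t-\lambda\one)U_1$. Counting dimensions gives $\dim U_1\geq m_1-1$, that is, $\dim(U+tU)\leq m_1+1$.

Since $W$ contains no standard basis vector, neither does $U$. By Lemma \ref{lem:chain}, $U=g_1P_{m_1}(t)$ for some $g_1$. In the same way, $V=g_2P_{m_2}(t)$. Hence $\dim UV\leq m_1+m_2-1$, and the regular pair $(U,V)$ is critical.
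\end{proof}

\end{document}
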